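\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rh}{\widehat{\mathbb{R}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\title{Mixed spectral types for rank one perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A55, 30J05, 34L05, 47B32}

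\begin{document}

\begin{abstract}
A theorem of Gordon and of del Rio, Makarov and Simon says that rank one perturbations can have eigenvalues inside an interval of spectrum only for a meager set of coupling constants. Del Rio, Fuentes and Poltoratski showed that singular spectrum embedded in absolutely continuous spectrum can appear on any measurable set of coupling constants, up to a null set. It remained open which sets occur exactly. We show that these are the $F_\sigma$ sets. More generally, we find all pairs of sets on which point spectrum and singular continuous spectrum can appear, both for abstract operators and for the boundary conditions of half-line Schr\"odinger operators. These results come from a complete description of the masses of the absolutely continuous, singular continuous and atomic parts of a family of Aleksandrov--Clark measures.
\end{abstract}

\maketitle

\section{Introduction}

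Let $A$ be a self-adjoint operator on a Hilbert space, with a cyclic vector $e_0$, and consider its rank one perturbations
\[
A_\lambda=A+\lambda\langle\,\cdot\,,e_0\rangle e_0,\qquad \lambda\in\R.
\]
Let $\mu_\lambda$ be the spectral measure of $A_\lambda$ for $e_0$. The subscripts $ac$, $sc$, $pp$ and $s$ will denote the absolutely continuous, singular continuous, pure point and singular parts of a measure. By the classical theory of Aronszajn \cite{Aronszajn} and Donoghue \cite{Donoghue}, the measures $(\mu_\lambda)_{ac}$ are all equivalent, while the measures $(\mu_\lambda)_s$ are mutually singular. The singular spectrum thus moves as soon as $\lambda$ changes, and it may also change its type or disappear. To record this, for an open interval $I$ we set
\[
P(I):=\{\lambda:(\mu_\lambda)_{pp}(I)>0\},\qquad
C(I):=\{\lambda:(\mu_\lambda)_{sc}(I)>0\}.
\]

Donoghue gave examples in which the spectrum is pure point for a single value of $\lambda$ and singular continuous for all the others. At the opposite end, the criterion of Simon and Wolff \cite{SW} often yields dense point spectrum for almost every $\lambda$. That ``almost every'' cannot be improved to ``every'' was discovered in \cite{Gordon} and \cite{DMS}.

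\begin{Theorem}[Gordon; del Rio--Makarov--Simon]\label{thm:GDMS}
If $I\subset\spec(A)$, then $P(I)$ is meager.
\end{Theorem}

Liaw's survey \cite[Section 3]{Liaw} reports an unpublished converse due to Sundberg, who used a Riemann surface construction: the operators $A_\lambda$ can be purely singular continuous on a prescribed $G_\delta$ set of parameters and pure point off that set.

\bigskip

What happens when several types are present at once? Del Rio and Simon \cite{DS} found families with absolutely continuous spectrum on an interval and with embedded point or singular continuous spectrum for a set of $\lambda$ of positive measure. Del Rio, Fuentes and Poltoratski \cite{DFP2} constructed Sturm--Liouville operators with dense absolutely continuous and dense singular spectrum for every boundary condition. In \cite{DFP1} they proved the following result.

\begin{Theorem}[del Rio--Fuentes--Poltoratski]\label{thm:DFP}
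For every measurable $B\subset\R$ there is a family $(A_\lambda)$ with dense absolutely continuous spectrum, which has dense singular spectrum for almost every $\lambda\in B$ and no singular spectrum for almost every $\lambda\notin B$.
\end{Theorem}

Whether the exceptional null sets can be removed is listed as an open question, with a reference to the work of these authors, in \cite[Section 3]{Liaw}.

\begin{Question}\label{q:DFP}
Given an interval $I$ and a set $B\subset\R$, is there a family $(A_\lambda)$ such that, for every open interval\footnote{The survey writes ``subset'' here. Since the condition expresses that the spectra are dense, we read this as ``subinterval''.} $J\subset I$, we have $(\mu_\lambda)_{ac}(J)>0$ for all $\lambda$, and $(\mu_\lambda)_s(J)>0$ if and only if $\lambda\in B$?
\end{Question}

In this paper we answer this question and, more generally, determine all possible pairs $(P(I),C(I))$, with no exceptional sets. We first solve a finer problem in the unit disk, where the mass of each spectral component is prescribed for every value of the parameter.

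\section{Main results}

Let $\D$ be the open unit disk, $\T$ the unit circle, and $m$ normalized Lebesgue measure on $\T$. Let $\cS$ be the set of analytic maps $b:\D\to\D$ with $b(0)=0$. For $b\in\cS$ and $\alpha\in\T$, the \emph{Aleksandrov--Clark measure} $\sigma_b^\alpha$ is the probability measure on $\T$ defined by
\begin{equation}\label{eq:AC}
\frac{1-|b(z)|^2}{|\alpha-b(z)|^2}=\int_\T\frac{1-|z|^2}{|\zeta-z|^2}\,d\sigma_b^\alpha(\zeta),\qquad z\in\D.
\end{equation}
These are the spectral measures of a family of unitary rank one perturbations \cite{Clark,CMR,PS}. We write
\[
a_b(\alpha):=(\sigma_b^\alpha)_{ac}(\T),\qquad
c_b(\alpha):=(\sigma_b^\alpha)_{sc}(\T),\qquad
p_b(\alpha):=(\sigma_b^\alpha)_{pp}(\T),
\]
and $s_b:=c_b+p_b$. We call $b$ \emph{homogeneous} if, for every $\alpha$, each of the three parts of $\sigma_b^\alpha$ either vanishes or has support $\T$.

\begin{Theorem}\label{thm:masses}
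Let $a,c,p:\T\to[0,1]$ satisfy $a+c+p=1$. There is a $b\in\cS$ with $(a_b,c_b,p_b)=(a,c,p)$ at every point of $\T$ if and only if
\begin{itemize}
\item[(i)] $a$ is lower semicontinuous, and either $a\equiv0$ or $a>0$ everywhere;
\item[(ii)] $\{p>t\}$ is an $F_\sigma$ set for every $t\ge0$.
\end{itemize}
There is a homogeneous such $b$ if and only if, in addition,
\begin{itemize}
\item[(iii)] $\{p>0\}$ is meager.
\end{itemize}
\end{Theorem}

Our second result concerns self-adjoint operators. Recall that a $G_{\delta\sigma}$ set is a countable union of $G_\delta$ sets, and that an $F_{\sigma\delta}$ set is the complement of such a set. Let us say that a pair $(P,C)$ of subsets of a line or a circle is \emph{allowed} if
\begin{equation}\label{eq:allowed}
P\text{ is a meager }F_\sigma\text{ set},\quad C\text{ is a }G_{\delta\sigma}\text{ set},\quad P\cup C\text{ is an }F_\sigma\text{ set}.
\end{equation}

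\begin{Theorem}\label{thm:rankone}
Let $I$ be a bounded open interval and $P,C\subset\R$. The following are equivalent:
\begin{itemize}
\item[(i)] there is a family $(A_\lambda)$ with $I\subset\spec(A)$, $P(I)=P$ and $C(I)=C$;
\item[(ii)] the pair $(P,C)$ is allowed.
\end{itemize}
If (ii) holds, then $A$ can be chosen bounded, with essential spectrum $\overline I$, and such that for every open interval $J\subset I$,
\[
P(J)=P,\qquad C(J)=C,\qquad (\mu_\lambda)_{ac}(J)>0\quad\text{for all }\lambda.
\]
When $P\cup C=\R$, the last property can be replaced by $(\mu_\lambda)_{ac}=0$ for all $\lambda$.
\end{Theorem}

\begin{Corollary}\label{cor:sets}
Let $I$ be a bounded open interval and $B\subset\R$.
\begin{itemize}
\item[(a)] Question~\ref{q:DFP} has a positive answer if and only if $B$ is an $F_\sigma$ set. In that case the singular spectrum in $I$ can be made continuous. It can be made pure point if and only if $B$ is also meager.
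\item[(b)] There is a family with $I\subset\spec(A)$ for which $\mu_\lambda$ is pure point on $I$ exactly when $\lambda\in B$ if and only if $B$ is a meager $F_{\sigma\delta}$ set.
\end{itemize}
\end{Corollary}

For example, dense embedded singular spectrum can appear for exactly the rational coupling constants, but not for exactly the irrational ones. Every measurable set contains an $F_\sigma$ set which differs from it by a null set, so (a) contains Theorem~\ref{thm:DFP}. The case $C=\R\setminus P$ of Theorem~\ref{thm:rankone}, without absolutely continuous spectrum, is of the kind obtained by Sundberg. We do not use his result.

Finally, let $V\in L^1_{loc}[0,\infty)$ be real and in the limit point case at infinity. For $h\in\Rh:=\R\cup\{\infty\}$, let $H_h$ be the operator $-u''+Vu$ on $L^2(0,\infty)$ with the boundary condition $u'(0)=hu(0)$, where $h=\infty$ means $u(0)=0$. Define $P_V(I),C_V(I)\subset\Rh$ as before, using the spectral measures of the operators $H_h$.

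\begin{Theorem}\label{thm:schr}
Let $I$ be a bounded open interval and $P,C\subset\Rh$. There is a potential $V$ with $I\subset\spec(H_\infty)$, $P_V(I)=P$ and $C_V(I)=C$ if and only if $(P,C)$ is allowed. In that case $V$ can be chosen bounded and real analytic, with $P_V(J)=P$ and $C_V(J)=C$ for every open interval $J\subset I$, and with $I$ contained in the absolutely continuous spectrum. When $P\cup C=\Rh$, one can require instead that there be no absolutely continuous spectrum in $I$.
\end{Theorem}

\bigskip
Section~\ref{sec:prelim} collects the background material, and Section~\ref{sec:nec} contains the necessary conditions. The function $b$ of Theorem~\ref{thm:masses} will be an infinite composition of maps close to the identity. We build these maps in Section~\ref{sec:refine} and pass to the limit in Section~\ref{sec:masses}. In Section~\ref{sec:line} we transfer the result to the real line.

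\section{Aleksandrov--Clark measures and semicontinuous functions}\label{sec:prelim}

The following facts can be found in \cite[Chapter 9]{CMR} and \cite{PS}. Let $b\in\cS$. The density of $(\sigma_b^\alpha)_{ac}$ is
\begin{equation}\label{eq:density}
\frac{1-|b(\zeta)|^2}{|\alpha-b(\zeta)|^2}\quad\text{where }|b(\zeta)|<1,\qquad 0\quad\text{elsewhere}.
\end{equation}
The singular part is carried by the set $b^{-1}(\alpha)$ of points where $b$ has non-tangential limit $\alpha$. Let $E(b)$ be the set of points of $\T$ where $b$ has a finite angular derivative in the sense of Carath\'eodory. Then $\zeta$ is an atom of $\sigma_b^\alpha$ if and only if $\zeta\in E(b)$ and $b(\zeta)=\alpha$, and its mass is $1/|b'(\zeta)|$. In particular, $|b'|\ge1$ on $E(b)$ and
\[
\{p_b>0\}=b(E(b)).
\]
If $b_n\to b$ locally uniformly and $\alpha_n\to\alpha$, then $\sigma_{b_n}^{\alpha_n}\to\sigma_b^\alpha$ weakly.

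For a bounded Borel function $f$, put
\[
\cA_bf(\alpha):=\int_\T f\,d\sigma_b^\alpha .
\]
This operator preserves continuity. By monotone convergence, it also preserves upper semicontinuity (u.s.c.) and lower semicontinuity (l.s.c.). Comparing Poisson integrals in \eqref{eq:AC} gives, for $b,\varphi\in\cS$,
\begin{equation}\label{eq:comp}
\sigma_{b\circ\varphi}^\alpha=\int_\T\sigma_\varphi^\beta\,d\sigma_b^\alpha(\beta),\qquad\text{that is,}\qquad \cA_{b\circ\varphi}=\cA_b\cA_\varphi .
\end{equation}
The case $b\equiv0$ is Aleksandrov's disintegration formula \cite{Aleksandrov},
\begin{equation}\label{eq:disint}
\int_\T\sigma_\varphi^\beta\,dm(\beta)=m .
\end{equation}
It shows that the contribution of $(\sigma_b^\alpha)_{ac}$ to \eqref{eq:comp} is absolutely continuous, and so
\begin{equation}\label{eq:smono}
s_{b\circ\varphi}\le s_b .
\end{equation}
A given point is an atom of $\sigma_\varphi^\beta$ for at most one $\beta$. Hence \eqref{eq:comp} also gives
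\begin{equation}\label{eq:atoms}
\sigma_{b\circ\varphi}^\alpha(\{\zeta\})=
\begin{cases}
\sigma_b^\alpha(\{\varphi(\zeta)\})/|\varphi'(\zeta)|,&\zeta\in E(\varphi),\\
0,&\zeta\notin E(\varphi).
\end{cases}
\end{equation}

We will use two forms of Dini's argument. Both follow by covering $\T$ with an increasing sequence of open sets.
\begin{itemize}
\item[(D1)] If $O$ is open, $u$ is u.s.c.\ and $\cA_b\chi_O>u$ on $\T$, then $\cA_bf>u$ on $\T$ for some continuous $f:\T\to[0,1]$ with $\supp f\subset O$.
\item[(D2)] If $K$ is compact, $g$ is continuous and $\cA_b\chi_K<g$ on $\T$, then $\cA_b\chi_{K'}<g$ on $\T$ for all sufficiently small compact neighborhoods $K'$ of $K$.
\end{itemize}

Let $\cS^1$ be the set of $b\in\cS$ for which $b'$ extends continuously to $\overline\D$. This class is closed under composition. For $b\in\cS^1$, let $Z(b):=\{\zeta\in\T:|b(\zeta)|=1\}$, and let $O(b)$ be the interior of $Z(b)$ in $\T$. Here $E(b)=Z(b)$. Every point of $b^{-1}(\alpha)$ is an atom of mass at least $1/\|b'\|_\infty$, so this set is finite. Thus, for bounded Borel $f$ vanishing off $Z(b)$,
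\begin{equation}\label{eq:fiber}
\cA_bf(\alpha)=\sum_{b(\zeta)=\alpha}\frac{f(\zeta)}{|b'(\zeta)|},\qquad\text{and}\qquad s_b=\cA_b\chi_{Z(b)} .
\end{equation}

Lastly, let $\cU$ be the class of functions $f:\T\to[0,\infty)$ such that $\{f>t\}$ is an $F_\sigma$ set for every $t\ge0$. The next lemma is elementary.

\begin{Lemma}\label{lem:U}
A function $f:\T\to[0,\infty)$ belongs to $\cU$ if and only if it is the sum of a series of non-negative u.s.c.\ functions. In particular, $\cU$ is closed under products and convergent series. If $u\ge v$ are bounded u.s.c.\ functions, then $u-v\in\cU$.
\end{Lemma}

\begin{proof}
The partial sums $u_n$ of such a series are u.s.c., and $\{f>t\}=\bigcup_{n,k}\{u_n\ge t+1/k\}$.

Conversely, let $f\in\cU$. Writing each set $\{f>r\}$, with $r>0$ rational, as a countable union of closed sets, we get $f=\sup_j r_j\chi_{K_j}$ with $K_j$ closed. Put $u_0=0$ and $u_n=\max_{j\le n}r_j\chi_{K_j}$. Then $u_n-u_{n-1}$ is a finite combination, with non-negative coefficients, of functions $\chi_K\chi_O$ with $K$ closed and $O$ open. Since $\chi_O$ is the sum of a series of non-negative continuous functions, $f$ has the required form.

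For the last assertion, note that $\{u-v>t\}=\bigcup_{r\in\mathbb Q}\{u\ge r+t\}\cap\{v<r\}$.
\end{proof}

\section{Necessary conditions}\label{sec:nec}

\begin{Lemma}\label{lem:semi}
Let $b\in\cS$, and let $f\ge0$ be continuous on $\T$. Then
\[
s^f(\alpha):=\int f\,d(\sigma_b^\alpha)_s\ \text{ is u.s.c.},\qquad
p^f(\alpha):=\int f\,d(\sigma_b^\alpha)_{pp}\ \text{ belongs to }\cU .
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:density} and Fatou's lemma, $\cA_bf-s^f$ is l.s.c. Since $\cA_bf$ is continuous, $s^f$ is u.s.c.

Let $u_k(\alpha)$ be the supremum of $\int_Xf\,d\sigma_b^\alpha$ over all sets $X$ with at most $k$ points. Suppose that $\alpha_n\to\alpha$ and that such sets $X_n$ converge to $X$ in the Hausdorff metric. For every compact neighborhood $K$ of $X$, weak convergence gives
\[
\limsup_n\int_{X_n}f\,d\sigma_b^{\alpha_n}\le\int_Kf\,d\sigma_b^\alpha .
\]
Shrinking $K$ to $X$, we see that $u_k$ is u.s.c. Since $p^f=\sup_ku_k$, we have $p^f\in\cU$.
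\end{proof}

The next lemma contains Theorem~\ref{thm:GDMS}. We include a proof because we need the equivalences. It rests on Gordon's idea \cite{Gordon} of using weakly compact sets of eigenvectors.

\begin{Lemma}\label{lem:meager}
Let $b\in\cS$. Then $E(b)$ is an $F_\sigma$ set. If $J$ is an open arc or $J=\T$, the following are equivalent:
\begin{itemize}
\item[(a)] $J\subset\supp\sigma_b^\alpha$ for some $\alpha$;
\item[(b)] $J\subset\supp\sigma_b^\alpha$ for every $\alpha$;
\item[(c)] $E(b)\cap J$ is meager;
\item[(d)] $b(E(b)\cap J)$ is meager.
\end{itemize}
\end{Lemma}

\begin{proof}
We use the de Branges--Rovnyak space $\HH(b)$, a separable reproducing kernel Hilbert space on $\D$. For $\zeta,\alpha\in\T$, put
\[
k_{\zeta,\alpha}(z)=\frac{1-\overline\alpha b(z)}{1-\overline\zeta z}.
\]
By \cite[VI-4]{Sarason}, $k_{\zeta,\alpha}\in\HH(b)$ if and only if $\zeta\in E(b)$ and $b(\zeta)=\alpha$. In that case $k_{\zeta,\alpha}$ reproduces non-tangential limits at $\zeta$, and $\|k_{\zeta,\alpha}\|^2=|b'(\zeta)|\ge1$. In particular, two such kernels with the same $\alpha$ and different $\zeta$ are orthogonal, and their distance is at least $\sqrt2$.

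Cover $\HH(b)$ by countably many closed balls of radius $1/2$. Each ball is weakly compact, so the set of pairs $(\zeta,\alpha)$ for which $k_{\zeta,\alpha}$ lies in it is compact. Both coordinate projections are injective on this set. Therefore $E(b)$, and hence also $E(b)\cap J$, is a countable union of compact sets $K$ such that $b:K\to b(K)$ is a homeomorphism. Such a $K$ contains an arc if and only if $b(K)$ does. By Baire's theorem, (c) and (d) are equivalent.

Suppose that one of the sets $K\subset E(b)\cap J$ contains an open arc $J'$. For each $\alpha$, the density \eqref{eq:density} vanishes on $J'$, and $b^{-1}(\alpha)\cap J'$ has at most one point. So $J'\not\subset\supp\sigma_b^\alpha$. This proves that (a) implies (c).

If $\sigma_b^\alpha$ vanishes on an open arc $J'\subset J$, then $b$ continues analytically across $J'$ with unimodular values, and $J'\subset E(b)$. Thus (c) implies (b), which implies (a).
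\end{proof}

\begin{Proposition}\label{prop:nec}
Let $b\in\cS$.
\begin{itemize}
\item[(a)] The functions $a_b$ and $p_b$ satisfy (i) and (ii) of Theorem~\ref{thm:masses}. If $b$ is homogeneous, then (iii) holds as well.
\item[(b)] If an open arc $J$ lies in the support of one of the measures $\sigma_b^\alpha$, then the sets $P=\{\alpha:(\sigma_b^\alpha)_{pp}(J)>0\}$ and $C=\{\alpha:(\sigma_b^\alpha)_{sc}(J)>0\}$ form an allowed pair.
\end{itemize}
\end{Proposition}

\begin{proof}
For (a), apply Lemma~\ref{lem:semi} with $f=1$ and Lemma~\ref{lem:meager} with $J=\T$. By \eqref{eq:density}, $a_b$ vanishes at some point if and only if $b$ is inner, and then it vanishes identically.

For (b), take a continuous $f\ge0$ with $\{f>0\}=J$. Then $P=\{p^f>0\}$ and $P\cup C=\{s^f>0\}$ are $F_\sigma$ sets, and $P$ is meager by Lemma~\ref{lem:meager}. Finally,
\[
C=\{s^f>p^f\}=\bigcup_{r\in\mathbb Q,\ r>0}\{s^f>r\}\cap\{p^f\le r\}
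\]
is a $G_{\delta\sigma}$ set.
\end{proof}

\section{Splitting and protecting atoms}\label{sec:refine}

By \eqref{eq:comp}, replacing $b$ with $b\circ\varphi$ replaces an atom at $\beta$ with a multiple of $\sigma_\varphi^\beta$. Our first lemma provides maps $\varphi$ which leave the atoms on one compact set almost intact and split those on another into small pieces. An inequality $\varphi'(0)>1-\delta$ will always include the assertion that $\varphi'(0)$ is real.

\begin{Lemma}\label{lem:split}
Let $L,F\subset\T$ be disjoint compact sets and $0<\delta<1$. There is a finite Blaschke product $\varphi\in\cS$ such that
\begin{itemize}
\item[(a)] $\varphi'(0)>1-\delta$;
\item[(b)] every $\beta\in L$ has a preimage $\zeta$ with $|\varphi'(\zeta)|\le1+\delta$;
\item[(c)] $|\varphi'|>1/\delta$ on $\varphi^{-1}(F)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Choose $0<d\le1$ with $\dist(L,F)\ge3d$, where distances to the empty set are infinite. Take $0<\tau<\delta$ so small that $32\tau/d^2\le\delta$ and $2\sqrt{2\tau/\delta}<d/4$. Then take an integer $N>\max(\pi/d,\,25/(\tau\delta))$. Put
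\[
\Lambda=\{(1-\tau/N)\xi:\ \xi^N=1,\ \dist(\xi,F)\le2d\},\qquad
\varphi(z)=z\prod_{w\in\Lambda}\frac{|w|}{w}\,\frac{w-z}{1-\overline wz}.
\]
Since $\sum_{w\in\Lambda}(1-|w|)\le\tau$, we have (a). For $\zeta\in\T$,
\[
|\varphi'(\zeta)|=1+\sum_{w\in\Lambda}\frac{1-|w|^2}{|\zeta-w|^2},
\]
and the factor with zero $w$ differs from $1$ by at most $2(1-|w|)/|\zeta-w|$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:move}
|\varphi(\zeta)-\zeta|\le2\sqrt{\tau|\varphi'(\zeta)|}.
\end{equation}

Let $\beta\in L$. On the arc $|\zeta-\beta|\le d/2$ we have $|\zeta-w|\ge d/4$ for all $w\in\Lambda$. On this arc, therefore, $|\varphi'|\le1+32\tau/d^2\le1+\delta$ and $|\varphi(\zeta)-\zeta|<d/4$. By the intermediate value theorem, the arc contains a preimage of $\beta$. This proves (b).

Suppose that $\varphi(\zeta)\in F$ and $|\varphi'(\zeta)|\le1/\delta$. By \eqref{eq:move}, $\dist(\zeta,F)<d$. The $N$th root of unity nearest to $\zeta$ then gives a point $w\in\Lambda$ with $|\zeta-w|\le5/N$. Hence $|\varphi'(\zeta)|\ge\tau N/25>1/\delta$. This contradiction proves (c).
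\end{proof}

Once the atoms are small, we can select almost any fraction of their mass with a compact set.

\begin{Lemma}\label{lem:select}
Let $\varphi\in\cS$ be a finite Blaschke product, let $f:\T\to[0,1]$ be u.s.c., and let $\delta>0$. Suppose that $|\varphi'|\ge1/\delta$ on $\varphi^{-1}(\{0<f<1\})$. Then there is a compact set $Y$ such that
\[
\varphi^{-1}(\{f=1\})\subset Y\subset\varphi^{-1}(\{f>0\}),\qquad f-2\delta\le\cA_\varphi\chi_Y\le f .
\]
\end{Lemma}

\begin{proof}
For $0\le t\le2\pi$, let $\Gamma(t)$ be the mass that $\sigma_\varphi^{\varphi(e^{it})}$ gives to the open arc $\{e^{iu}:0<u<t\}$. By weak continuity, $\Gamma$ is l.s.c. Hence
\[
Y:=\varphi^{-1}(\{f=1\})\cup\{e^{it}:0\le t\le2\pi,\ \Gamma(t)+2\delta\le f(\varphi(e^{it}))\}
\]
is compact. The inclusions are clear, and they give the inequalities wherever $f$ equals $0$ or $1$.

Let $0<f(\beta)<1$, so that all atoms of $\sigma_\varphi^\beta$ have mass at most $\delta$. List the atoms other than $1$ as $e^{it_1},\dots,e^{it_k}$, with $0<t_1<\dots<t_k<2\pi$. Then $\Gamma(t_l)$ is the total mass of the first $l-1$ of them. So those in $Y$ are the first $j$, for some $0\le j\le k$.

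If $j\ge1$, then $\sigma_\varphi^\beta(Y)\le\Gamma(t_j)+2\delta\le f(\beta)$. If $j=0$, the only possible atom in $Y$ is $1$, and if it is there, then $f(\beta)\ge2\delta$. This proves the upper bound. If $j<k$, then $\sigma_\varphi^\beta(Y)\ge\Gamma(t_{j+1})>f(\beta)-2\delta$. If $j=k$, then $\sigma_\varphi^\beta(Y)\ge1-\delta$. This proves the lower bound.
\end{proof}

For the rest of this section, fix $a,c,p$ satisfying (i) and (ii) of Theorem~\ref{thm:masses}, and put $s=1-a$. Thus $s$ is u.s.c., $p\in\cU$ and $p\le s$. Either $s\equiv1$, which we call the \emph{inner case}, or $s<1$ everywhere.

\begin{Definition}
A \emph{state} is a pair $(b,L)$, where $b\in\cS^1$ and $L\subset O(b)$ is compact, such that
\[
\ell:=\cA_b\chi_L\le p,
\]
and such that $b$ is a finite Blaschke product in the inner case, while $\cA_b\chi_{O(b)}>s$ on $\T$ in the other case.

Let $0<\eps<1$ and $\varphi\in\cS^1$. A state $(b\circ\varphi,L')$ is an \emph{$\eps$-refinement} of $(b,L)$ if
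\begin{itemize}
\item[(R1)] $\varphi'(0)>1-\eps$;
\item[(R2)] every $\beta\in L$ has a preimage $\zeta\in L'$ with $|\varphi'(\zeta)|\le1+\eps$;
\item[(R3)] if $\zeta\in L'$ and $|\varphi'(\zeta)|\le2$, then $\varphi(\zeta)\in L$.
\end{itemize}
We then write $\ell':=\cA_{b\circ\varphi}\chi_{L'}$.
\end{Definition}

The set $L$ marks the atoms that are meant to survive in the limit. In both cases $\ell$ is u.s.c., $\cA_b\chi_{O(b)}\ge s$, and the identity map with $L=\varnothing$ is a state. The first kind of refinement marks new atoms.

\begin{Lemma}\label{lem:freeze}
Let $(b,L)$ be a state, let $v\ge0$ be u.s.c.\ with $\ell+v\le p$, and let $F\subset\T\setminus L$ be compact. For every $0<\eps<1$ there is an $\eps$-refinement $(b\circ\varphi,L')$ with
\[
\ell+v-\eps\le\ell'\le\ell+v,\qquad |\varphi'|>2\ \text{ on }\varphi^{-1}(F).
\]
\end{Lemma}

\begin{proof}
Put $\delta=\eps/4$. We have $\cA_b\chi_{O(b)\setminus L}\ge s-\ell\ge v$. By (D1), there is a continuous $f_0:\T\to[0,1]$, supported in $O(b)\setminus L$, with $\cA_bf_0>v-\delta$. Define
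\[
f=f_0\cdot\Big(\frac{v}{\cA_bf_0+\delta}\circ b\Big)\ \text{ on }\supp f_0,\qquad f=0\ \text{ elsewhere}.
\]
Then $f$ is u.s.c.\ and $0\le f<1$. By \eqref{eq:fiber}, $\cA_bf=v\,\cA_bf_0/(\cA_bf_0+\delta)$, and so $v-\delta\le\cA_bf\le v$.

Apply Lemma~\ref{lem:split} to $L$, $F\cup\supp f_0$ and $\delta$ to get $\varphi$. Then apply Lemma~\ref{lem:select} to $\varphi$, $f$ and $\delta$ to get $Y$. Put
\[
L^*=\{\zeta\in\varphi^{-1}(L):|\varphi'(\zeta)|\le1+\delta\},\qquad L'=L^*\cup Y .
\]
The union is disjoint, and $(1-\delta)\chi_L\le\cA_\varphi\chi_{L^*}\le\chi_L$. By \eqref{eq:comp},
\[
\ell+v-4\delta\le\ell'\le\ell+v\le p .
\]
Moreover, $L'\subset\varphi^{-1}(O(b))\subset O(b\circ\varphi)$ and $\cA_\varphi\chi_{\varphi^{-1}(O(b))}=\chi_{O(b)}$. So $(b\circ\varphi,L')$ is a state. Conditions (R1) and (R2) hold by construction. Since $|\varphi'|>1/\delta>2$ on $Y\cup\varphi^{-1}(F)$, so do (R3) and the last assertion.
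\end{proof}

The second kind of refinement turns surplus singular mass into absolutely continuous mass.

\begin{Lemma}\label{lem:absorb}
Suppose that $s<1$ everywhere. Let $(b,L)$ be a state and let $g>s$ be continuous. For every $0<\eps<1$ there is an $\eps$-refinement $(b\circ\varphi,L')$ with
\[
\ell-\eps\le\ell'\le\ell,\qquad s_{b\circ\varphi}<g .
\]
\end{Lemma}

\begin{proof}
We have $\ell\le s<g$ and $\cA_b\chi_{O(b)}>s$. By (D2) and (D1), there are continuous functions $0\le k_0\le k_1\le1$, supported in $O(b)$ and equal to $1$ near $L$, such that $\cA_bk_0<g$ and $\cA_bk_1>s$. For each $\alpha$ there is therefore a number $t\in[0,1]$ such that
\[
s<(1-t)\cA_bk_0+t\cA_bk_1<g
\]
at $\alpha$, and hence near $\alpha$. A partition of unity gives a continuous function $t:\T\to[0,1]$ for which these inequalities hold everywhere. Put $k=k_0+(t\circ b)(k_1-k_0)$ on $O(b)$ and $k=0$ elsewhere. This function is continuous, is supported in $O(b)$, and equals $1$ near $L$. By \eqref{eq:fiber} and compactness, there is a $\delta\in(0,\eps/3)$ with
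\[
s+4\delta<\cA_bk<g .
\]

Apply Lemma~\ref{lem:split} to $L$, the closure of $\{0<k<1\}$, and $\delta$, and call the resulting Blaschke product $\theta$. Let $Y$ be the set given by Lemma~\ref{lem:select} for $\theta$, $k$ and $\delta$. With $b_1=b\circ\theta$, we have
\[
\theta^{-1}(L)\subset Y\subset O(b_1),\qquad s+2\delta<\cA_{b_1}\chi_Y<g .
\]
By (D2), $Y$ has a compact neighborhood $K\subset O(b_1)$ with $\cA_{b_1}\chi_K<g$. Choose an open set $W\supset Y$ whose closure lies in the interior of $K$.

Let $u\ge0$ be a $C^\infty$ function on $\T$ whose zero set is $\overline W$. Let $G$ be the analytic function on $\D$, smooth up to $\T$, with $\operatorname{Re}G=u$ on $\T$ and $G(0)\in\R$. For $\tau>0$, the function $\psi(z)=ze^{-\tau G(z)}$ belongs to $\cS^1$, and $Z(\psi)=\overline W$. As $\tau\to0$, it tends to the identity in $C^1(\overline\D)$. So for small $\tau$,
\[
\psi'(0)>1-\delta,\quad |\psi'|\le1+\delta,\quad \psi(\overline W)\subset K,\quad \psi^{-1}(Y)\subset W,\quad Y\subset\psi(W),
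\]
where the last inclusion comes from the intermediate value theorem. It follows from \eqref{eq:fiber} that
\[
(1-\delta)\chi_Y\le\cA_\psi\chi_W\le\cA_\psi\chi_{\overline W}\le\chi_K .
\]

Put $\varphi=\theta\circ\psi$. Then $b\circ\varphi=b_1\circ\psi$ and $Z(b\circ\varphi)=\overline W$. Applying $\cA_{b_1}$ to the last display gives
\[
s<\cA_{b\circ\varphi}\chi_W\le s_{b\circ\varphi}<g .
\]
Finally, let $L'=\{\zeta\in\varphi^{-1}(L):|\varphi'(\zeta)|\le1+\eps\}$. This is a compact subset of $W\subset O(b\circ\varphi)$. Conditions (R1) and (R2) hold because $(1-\delta)^2>1-\eps$ and $(1+\delta)^2\le1+\eps$, and (R3) is trivial. We have $(1-\eps)\chi_L\le\cA_\varphi\chi_{L'}\le\chi_L$, whence $\ell-\eps\le\ell'\le\ell$.
\end{proof}

\begin{Proposition}\label{prop:step}
Let $(b,L)$, $v$, $F$ and $\eps$ be as in Lemma~\ref{lem:freeze}, and let $g>s$ be continuous. There is an $\eps$-refinement $(b\circ\varphi,L')$ with
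\[
\ell+v-\eps\le\ell'\le\ell+v,\qquad s_{b\circ\varphi}<g,\qquad |\varphi'|>2\ \text{ on }\varphi^{-1}(F).
\]
\end{Proposition}

\begin{proof}
In the inner case this is Lemma~\ref{lem:freeze}, since $g>1$. Otherwise, apply Lemma~\ref{lem:freeze} and then Lemma~\ref{lem:absorb}, each with $\eps/3$, and compose the two maps. The derivative of a map in $\cS^1$ has modulus at least $1$ wherever the map is unimodular. Hence (R3) and the inequality on $\varphi^{-1}(F)$ pass to the composition. The other properties are immediate.
\end{proof}

\section{Prescribing the masses -- proof of Theorem~\ref{thm:masses}}\label{sec:masses}

Necessity is Proposition~\ref{prop:nec}(a). Assume (i) and (ii), and keep the notation of Section~\ref{sec:refine}. Choose continuous functions $g_n>s$ which converge pointwise to $s$.

\subsection*{The construction}
We define states $(b_n,L_n)$, starting from $b_0(z)=z$ and $L_0=\varnothing$. Each $(b_n,L_n)$, $n\ge1$, will be an $\eps_n$-refinement of its predecessor, with $b_n=b_{n-1}\circ\varphi_n$. Write $\ell_n=\cA_{b_n}\chi_{L_n}$ and
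\[
\Phi_{j,n}=\varphi_{j+1}\circ\dots\circ\varphi_n,\qquad 0\le j\le n,
\]
where $\Phi_{n,n}$ is the identity. Thus $b_n=\Phi_{0,n}$. At each step we must specify the data $v$, $F$ and $\eps$ of Proposition~\ref{prop:step}. We take $g=g_n$ at step $n$.

\emph{Choice of $v$.} Each step makes a small error, and we repair these errors at later steps. Put $r_0=p$. Once a function $r_i\in\cU$ has been defined, use Lemma~\ref{lem:U} to write
\[
r_i=\sum_{j\ge1}v_{i,j},\qquad v_{i,j}\ge0\ \text{ u.s.c.}
\]
At step $n=2^i(2j-1)$ we use $v_n:=v_{i,j}$, which is available because $i<n$. After this step we put
\[
r_n:=\ell_{n-1}+v_n-\ell_n .
\]
By Proposition~\ref{prop:step} and Lemma~\ref{lem:U}, $0\le r_n\le\eps_n$ and $r_n\in\cU$. Summing these relations gives
\begin{equation}\label{eq:book}
p-\ell_n=\sum_{i=0}^nr_i-\sum_{k=1}^nv_k .
\end{equation}
The right side is the sum of those $v_{i,j}$, $i\le n$, which have not yet been used. One of them is $v_{n+1}$. Hence $\ell_n+v_{n+1}\le p$, as the next step requires.

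\emph{Choice of $F$.} This choice will prevent unmarked atoms from surviving. At step $n+1$ we use $F_n$, where $F_0=\varnothing$ and, for $n\ge1$,
\[
F_n=\bigcup_{j=0}^n\big\{\zeta\in Z(b_n):\ |\Phi_{j,n}'(\zeta)|\le2,\ \dist(\Phi_{j,n}(\zeta),L_j)\ge1/n\big\}.
\]
This set is compact. If $\zeta\in L_n$ and $|\Phi_{j,n}'(\zeta)|\le2$, then each factor in the chain rule has modulus between $1$ and $2$. Repeated use of (R3) gives $\Phi_{j,n}(\zeta)\in L_j$. So $F_n\cap L_n=\varnothing$, as required.

\emph{Choice of $\eps$.} We take $0<\eps_{n+1}\le2^{-n-1}$ so small that
\[
\sqrt{2\eps_{n+1}}\,\max_{j\le n}\|\Phi_{j,n}'\|_\infty\le2^{-n}.
\]

This completes the induction. Every $v_{i,j}$ is used exactly once, and $\sum_ir_i\le2$. So \eqref{eq:book} shows that
\begin{equation}\label{eq:ell}
\ell_n(\alpha)\to p(\alpha)\qquad\text{for every }\alpha\in\T.
\end{equation}

By (R1), we have $\|\varphi_{n+1}-z\|_2^2\le2-2\varphi_{n+1}'(0)\le2\eps_{n+1}$, the norm being that of $H^2$. Hence $\|\Phi_{j,n+1}-\Phi_{j,n}\|_2\le2^{-n}$ for $j\le n$. As $n\to\infty$, the maps $\Phi_{j,n}$ therefore converge to some $\Phi_j\in\cS$, locally uniformly in $\D$ and almost everywhere on $\T$. Put $b:=\Phi_0$. Then
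\[
\Phi_j=\Phi_{j,n}\circ\Phi_n,\qquad b=b_n\circ\Phi_n,\qquad b'(0)=\prod_{n\ge1}\varphi_n'(0)>0 .
\]

\subsection*{The singular mass}
By \eqref{eq:smono}, $s_b\le s_{b_n}<g_n$ for $n\ge1$, and so $s_b\le s$. On the other hand, $s_{b_n}\ge\cA_{b_n}\chi_{O(b_n)}\ge s$. Since $b_n\to b$ almost everywhere on $\T$, formula \eqref{eq:density} and Fatou's lemma give
\[
a_b(\alpha)\le\liminf_na_{b_n}(\alpha)\le1-s(\alpha).
\]
Thus $s_b=s$, that is, $a_b=a$.

\subsection*{The atomic mass}
Let $Q_j=\prod_{k>j}(1+\eps_k)$ and $\beta\in L_j$. By (R2), for every $n>j$ the measure $\sigma_{\Phi_{j,n}}^\beta$ has an atom of mass at least $1/Q_j$. The same is then true of the weak limit $\sigma_{\Phi_j}^\beta$. The restriction of $\sigma_{b_j}^\alpha$ to $L_j$ is atomic, of mass $\ell_j(\alpha)$. So \eqref{eq:comp}, applied to $b=b_j\circ\Phi_j$, gives $p_b\ge\ell_j/Q_j$. Since $Q_j\to1$, \eqref{eq:ell} yields $p_b\ge p$.

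For the opposite inequality, let $\zeta$ be an atom of $\sigma_b^\alpha$. By \eqref{eq:atoms}, for every $n$ we have $\zeta\in E(\Phi_n)$, the point $\zeta_n:=\Phi_n(\zeta)$ satisfies $b_n(\zeta_n)=\alpha$, and
\[
0<\sigma_b^\alpha(\{\zeta\})\le\frac1{|b_n'(\zeta_n)|}=\prod_{k=1}^n\frac1{|\varphi_k'(\zeta_k)|}.
\]
Here we used that $\zeta_j=\Phi_{j,n}(\zeta_n)$ for $j\le n$. Since $|\varphi_k'(\zeta_k)|\ge1$ for all $k$, there is a $j_0\ge1$ such that
\[
\prod_{k>j_0}|\varphi_k'(\zeta_k)|\le2 .
\]
Let $n\ge j\ge j_0$. Then $|\varphi_{n+1}'(\zeta_{n+1})|\le2$, while $|\varphi_{n+1}'|>2$ on $\varphi_{n+1}^{-1}(F_n)$. So $\zeta_n\notin F_n$. As $|\Phi_{j,n}'(\zeta_n)|\le2$, this means that $\dist(\zeta_j,L_j)<1/n$. Letting $n\to\infty$, we conclude that $\Phi_j(\zeta)\in L_j$ for all $j\ge j_0$.

Now let $X$ be a finite set of atoms of $\sigma_b^\alpha$. For large $j$ we have $\Phi_j(X)\subset L_j$. Then $\sigma_{\Phi_j}^\beta(X)=0$ for $\beta\notin L_j$, and \eqref{eq:comp} gives
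\[
\sigma_b^\alpha(X)\le\sigma_{b_j}^\alpha(L_j)=\ell_j(\alpha)\le p(\alpha).
\]
Hence $p_b=p$, and consequently $c_b=c$. This proves the first part of the theorem.

\subsection*{Homogeneity}
Assume (iii) as well. By Lemma~\ref{lem:meager}, $E:=E(b)$ is a meager $F_\sigma$ set. The part already proved, applied to the triple $(0,1-\chi_E,\chi_E)$, gives an inner function $\theta\in\cS$ with $\theta'(0)>0$ and $p_\theta=\chi_E$. By Lemma~\ref{lem:meager} again, every $\sigma_\theta^\beta$ has support $\T$.

For a finite positive measure $\nu$, put $\nu^\theta=\int\sigma_\theta^\beta\,d\nu(\beta)$. This measure has the same mass as $\nu$, and its support is $\T$ unless $\nu=0$. It also has the following properties.
\begin{itemize}
\item If $\nu$ is absolutely continuous, then so is $\nu^\theta$, by \eqref{eq:disint}.
\item If $\nu$ is carried by a Borel null set $N$, then $\nu^\theta$ is carried by $\theta^{-1}(N)$. This is a null set, because $\sigma_\theta^\beta(\theta^{-1}(N))=\chi_N(\beta)$ and \eqref{eq:disint} holds.
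\item If $\nu$ has no atoms, then neither has $\nu^\theta$, as in \eqref{eq:atoms}.
\item If $\nu$ is atomic and carried by $E$, then $\nu^\theta$ is atomic, since $p_\theta=1$ on $E$.
\end{itemize}
The atoms of $\sigma_b^\alpha$ lie in $E$. So, by \eqref{eq:comp}, the map $\nu\mapsto\nu^\theta$ takes the three parts of $\sigma_b^\alpha$ to the corresponding parts of $\sigma_{b\circ\theta}^\alpha$. Thus $b\circ\theta$ is homogeneous and has the masses $(a,c,p)$. We note for later use that $(b\circ\theta)'(0)\ne0$. \qed

\begin{Corollary}\label{cor:circle}
Let $(P,C)$ be an allowed pair of subsets of $\T$. There is a homogeneous $b\in\cS$ with $b'(0)\ne0$, $\{p_b>0\}=P$, $\{c_b>0\}=C$ and $a_b>0$ everywhere. If $P\cup C=\T$, the last condition can be replaced by $a_b\equiv0$.
\end{Corollary}

\begin{proof}
Write $P\cup C=\bigcup_{n\ge1}K_n$ with $K_n$ compact, and put $s=\sum_n2^{-n-1}\chi_{K_n}$. For the second version, put $s\equiv1$ instead. Write $C=\bigcup_{n\ge1}G_n$, where the $G_n$ are $G_\delta$ sets and $G_1=\varnothing$, and put
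\[
q=\sum_{n\ge1}2^{-n}\chi_{P\setminus G_n}.
\]
Then $q\in\cU$, $\{q>0\}=P$ and $\{q=1\}=P\setminus C$. By Lemma~\ref{lem:U}, $sq\in\cU$. Apply Theorem~\ref{thm:masses} to $(a,c,p)=(1-s,\ s(1-q),\ sq)$.
\end{proof}

\section{Operators on the line -- proofs of Theorem~\ref{thm:rankone} and Theorem~\ref{thm:schr}}\label{sec:line}

A \emph{Herglotz function} is an analytic self-map $M$ of the upper half-plane $\C_+$. For $h\in\R$, let $\rho_h$ be the measure on $\R$ in the Poisson representation of $\operatorname{Im}\,(h-M)^{-1}$. Let $\rho_\infty$ be that of $\operatorname{Im}M$. Both of our settings are of this form. The Aronszajn--Krein formula \cite[Chapter 11]{Simon} says that
\begin{equation}\label{eq:AK}
\int\frac{d\mu_\lambda(t)}{t-z}=\frac1{\lambda-M(z)},\qquad\text{where}\quad -\frac1{M(z)}=\int\frac{d\mu_0(t)}{t-z},
\end{equation}
so that $\mu_\lambda=\rho_\lambda$. For a Schr\"odinger operator, take the Weyl function $M(z)=u_z'(0)/u_z(0)$, where $u_z$ is a non-zero $L^2$ solution of $-u''+Vu=zu$. Then $\rho_h$ is a spectral measure for $H_h$.

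If $\omega$ is a M\"obius map of $\C_+$ onto $\D$, then $\operatorname{Im}\,(h-M)^{-1}$, or $\operatorname{Im}M$ when $h=\infty$, is a positive constant multiple of
\begin{equation}\label{eq:cayley}
\frac{1-|\omega\circ M|^2}{|\omega(h)-\omega\circ M|^2}.
\end{equation}
We also need the standard fact that boundary measures are local and conformally invariant.

\begin{Lemma}\label{lem:local}
For $j=1,2$, let $\Omega_j$ be $\D$ or $\C_+$, and let $u_j$ be a positive harmonic function on $\Omega_j$ with boundary measure $\nu_j$. Let $\psi$ be conformal on a neighborhood $U\subset\C$ of a point $x\in\partial\Omega_1$. Suppose that $\psi$ maps $U\cap\Omega_1$ into $\Omega_2$ and $U\cap\partial\Omega_1$ into $\partial\Omega_2$, and that $u_1=u_2\circ\psi$ on $U\cap\Omega_1$. Then, near $x$, the measure $\nu_1$ is equivalent to the pull-back of $\nu_2$ by $\psi$.
\end{Lemma}

\begin{proof}
If $\eta\in C_c^\infty(\C)$ vanishes on $\partial\Omega_j$, then Green's formula and Fubini's theorem show that $\int_{\Omega_j}u_j\Delta\eta\,dx\,dy$ is a fixed positive multiple of $\int\partial_n\eta\,d\nu_j$. The area integral is conformally invariant. So, for $\eta$ supported near $\psi(x)$ and vanishing on $\partial\Omega_2$,
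\[
\int\partial_n\eta\,d\nu_2=\mathrm{const}\cdot\int(\partial_n\eta\circ\psi)\,|\psi'|\,d\nu_1 .
\]
The lemma follows, since $\partial_n\eta$ can be any smooth function on $\partial\Omega_2$ supported near $\psi(x)$.
\end{proof}

Necessity in Theorems~\ref{thm:rankone} and \ref{thm:schr} is now immediate. Choose M\"obius maps $\omega_1,\omega_2$ of $\C_+$ onto $\D$ such that $b=\omega_2\circ M\circ\omega_1^{-1}$ fixes the origin. By \eqref{eq:cayley} and Lemma~\ref{lem:local}, $\rho_h$ is equivalent to the pull-back of $\sigma_b^{\omega_2(h)}$ to $\R$. Apply Proposition~\ref{prop:nec}(b) to the arc $\omega_1(I)$.

\bigskip
For the converse, a change of variable is not enough, since $M$ must be analytic at infinity. We create a gap in the spectrum by attaching a second disk.

Fix an allowed pair $(P,C)$ in $\Rh$. Fix also one of two alternatives: absolutely continuous spectrum is to be \emph{present}, or, in case $P\cup C=\Rh$, it is to be \emph{absent}. We say that $M$ \emph{has the required types} on an open interval $I$ if, for every $h\in\Rh$ and every open interval $J\subset I$,
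\[
(\rho_h)_{pp}(J)>0\iff h\in P,\qquad (\rho_h)_{sc}(J)>0\iff h\in C,
\]
and $(\rho_h)_{ac}(J)$ is positive or zero according to the chosen alternative. By Lemma~\ref{lem:local}, this property is preserved by real analytic changes of the spectral variable with positive derivative.

\begin{Proposition}\label{prop:glue}
For every bounded open interval $I$ there is a Herglotz function $M$ which has the required types on $I$, extends meromorphically across $\Rh\setminus\overline I$ with values in $\Rh$ there, and has a pole at $\infty$.
\end{Proposition}

\begin{proof}
Let $\omega(w)=(w-i)/(w+i)$, and let $b$ be given by Corollary~\ref{cor:circle} for the pair $(\omega(P),\omega(C))$. Since $b'(0)\ne0$, the function $b$ maps a small neighborhood $U$ of $0$ conformally onto a disk $\Delta$. Let $\gamma\subset\Delta$ be a closed line segment.

Take two copies of $\D$. Cut the first along $(b|_U)^{-1}(\gamma)$ and the second along $\gamma$, and join them crosswise along the cuts, using $b$ to match the points. In other words, replace $U$ and $\Delta$ by the two-sheeted cover of $\Delta$ branched at the ends of $\gamma$. The result is a doubly connected Riemann surface $X$. It carries an analytic function $\Pi:X\to\D$, equal to $b$ on the first sheet and to the identity on the second.

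Each end of $X$ is a collar of a unit circle. Hence $X$ is conformally equivalent to an annulus $\{r<|w|<1\}$ with $0<r<1$. By reflection, the equivalence extends conformally across both circles. We may assume that the circle of the first sheet corresponds to $|w|=r$.

Put $\kappa=\pi^{-1}\log(1/r)$. The map $z\mapsto\exp(i\kappa\log z)$ takes $\C_+$ onto the annulus, the negative half-axis onto $|w|=r$, and the positive half-axis onto $|w|=1$. It is locally conformal up to these half-axes. Composing it with the equivalence and with $\Pi$, we obtain an analytic function $f:\C_+\to\D$ with two properties.
\begin{itemize}
\item Near each $x<0$ we have $f=b\circ\psi$, where $\psi$ is a conformal map as in Lemma~\ref{lem:local}.
\item The function $f$ extends analytically across $(0,\infty)$ and maps this half-axis onto $\T$.
\end{itemize}
Since $b$ is homogeneous, \eqref{eq:cayley} and Lemma~\ref{lem:local} show that $\omega^{-1}\circ f$ has the required types on $(-\infty,0)$.

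Choose $x_0>0$ with $f(x_0)=1=\omega(\infty)$. Let $\omega_0$ be the automorphism of $\C_+$ which maps $I$ onto $(-\infty,0)$ and $\infty$ to $x_0$. Then $M=\omega^{-1}\circ f\circ\omega_0$ has all the stated properties.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:rankone}]
If $(P,C)$ is allowed in $\R$, then $(P\cup\{\infty\},C)$ is allowed in $\Rh$. Let $M$ be given by Proposition~\ref{prop:glue} for the latter pair. The Herglotz function $-1/M$ is analytic at $\infty$, vanishes there, and is real for large real $z$. It is therefore equal to $\int(t-z)^{-1}d\mu(t)$ for a finite positive measure $\mu$ with compact support.

Let $A$ be multiplication by $t$ on $L^2(\mu)$, and let $e_0=1$. By \eqref{eq:AK}, $\mu_\lambda=\rho_\lambda$, so the family has the required types on $I$. In particular, $I\subset\spec(A)$. Outside $\overline I$ the spectrum is discrete, because $M$ is meromorphic there.
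\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
A family as in Question~\ref{q:DFP} has $I\subset\spec(A)$ and $B=P(I)\cup C(I)$. So $B$ is an $F_\sigma$ set, and it is meager if $C(I)=\varnothing$. For the converse in (a), use the pair $(\varnothing,B)$, or the pair $(B,\varnothing)$ when $B$ is meager.

In (b), if there is absolutely continuous spectrum in $I$, then $B$ is empty. Otherwise $B=\R\setminus C(I)$. This is an $F_{\sigma\delta}$ set, and it lies in the meager set $P(I)$ because $\mu_\lambda(I)>0$ for all $\lambda$. For the converse, choose a meager $F_\sigma$ set $P\supset B$, and use the pair $(P,\R\setminus B)$ without absolutely continuous spectrum.
\end{proof}

For Schr\"odinger operators we use Marchenko's description of reflectionless potentials \cite{Marchenko}, in the form given in \cite[Theorem 4.1]{HMR}.

\begin{Theorem}[Marchenko]\label{thm:Mar}
Let $\nu$ be a finite positive measure on $\R$ with compact support, and put
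\[
G(w)=w+\int\frac{d\nu(t)}{t-w}.
\]
There is a bounded real analytic potential $V$ whose Weyl function on $(0,\infty)$ is $G(-\sqrt{-z})$, $z\in\C_+$, with the principal branch of the square root.
\end{Theorem}

To match this with \cite{HMR}, take $R$ so large that $\supp\nu\subset(-R,R)$ and $\int(R^2-t^2)^{-1}d\nu\le1$. The expansion of the Weyl function at infinity gives $V(0)=-2\nu(\R)\in[-2R^2,0]$. The class of potentials described there is invariant under translations, so $-2R^2\le V\le0$ everywhere.

\begin{proof}[End of the proof of Theorem~\ref{thm:schr}]
Take $M$ from Proposition~\ref{prop:glue}. After an increasing affine change of variable, we have $M(z)=z+O(1/z)$ at infinity, and $M$ has the required types on some interval $(x_1,x_2)$. For $\tau>0$, put
\[
G(w)=M(w-\tau/w).
\]
This Herglotz function is analytic and real for large real $w$, and $G(w)=w+O(1/w)$ at infinity. So it has the form in Theorem~\ref{thm:Mar}. We obtain a bounded real analytic potential with Weyl function
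\[
M\Big(\frac{\tau}{\sqrt{-z}}-\sqrt{-z}\Big).
\]
The inner map is real analytic on $(-\infty,0)$, has positive derivative, and takes this half-axis onto $\R$. The preimage of a point $x$ is
\[
z(x)=-\tau+\tfrac12\,x\big(\sqrt{x^2+4\tau}-x\big).
\]
Hence the Weyl function has the required types on $(z(x_1),z(x_2))$. The length of this interval is asymptotic to $(x_2-x_1)\sqrt\tau$ as $\tau\to\infty$, so for large $\tau$ it exceeds the length of $I$. Adding a constant to the potential translates the interval and does not change the boundary parameter. We can therefore make it contain $I$.
\end{proof}

\end{document}
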